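\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Volume pinching constants]{Volume pinching constants for \\ CAT(1) homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the volume of a compact $\CAT(1)$ homology $n$-manifold other than a sphere can be. We replace the constant $3/2+\delta$ in Nagano's volume sphere theorem by $2$ if $n\ne4,8,16$, and by $25/16$ in these three dimensions. For connected spaces we prove that the optimal constant tends to infinity with $n$, and that its exact order of growth is $\sqrt n$. We also improve the corresponding criterion of manifold recognition.
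\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

An upper curvature bound forces volume to be large, and a space whose volume is close to the least possible value is expected to be a sphere. This paper asks how close it has to be.

Let $\Haus^n$ be the $n$-dimensional Hausdorff measure, and $\Sph^n$ the unit sphere. For an $n$-dimensional space $X$ we put
\[
v(X):=\Haus^n(X)/\Haus^n(\Sph^n).
\]
Suppose that $X$ is a compact, geodesically complete $\CAT(1)$ space of pure dimension $n$. Then $v(X)\ge1$, with equality only for $\Sph^n$ (\cite{nagano1}). Lytchak and Nagano \cite[Theorem 8.3]{ln2} showed that $X$ is homeomorphic to $\Sph^n$ if $v(X)<3/2$. In this class of spaces the constant $3/2$ is optimal.

Nagano \cite{nagano} analyzed the case $v(X)=3/2$. By a compactness argument he deduced that there is $\delta=\delta(n)>0$ such that every compact $\CAT(1)$ \emph{homology $n$-manifold} with $v(X)<3/2+\delta$ is homeomorphic to $\Sph^n$ (\cite[Theorem 1.2]{nagano}). The argument gives no value for $\delta$. As far as we know, no explicit constant beyond $3/2$ has been obtained since; see \cite{cs} and \cite[Section 11]{nagano-wall} for recent work around this threshold.

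Let $R_n$ be the supremum of all $R$ such that every compact $\CAT(1)$ homology $n$-manifold with $v(X)\le R$ is homeomorphic to $\Sph^n$. Nagano \cite[Problem 1.1]{nagano} asked for the value of $R_n$ and for the critical spaces. The upper bounds he pointed out come from projective spaces, and grow exponentially in $n$.

In \cite{nagano}, as here, only points at distance $<\pi$ in a $\CAT(1)$ space need to be joined by a geodesic, so the space may be disconnected. This matters for the problem. We write $R_n^{\rm c}$ for the constant defined in the same way by connected spaces, and we treat both constants.

\subsection{Main results}

The following spaces limit what can be true.

\begin{exmp}\label{ex}
(1) Two copies of $\Sph^n$ at distance $\pi$ from each other form a $\CAT(1)$ manifold with $v=2$.

(2) The real projective plane of curvature $1/4$ is $\CAT(1)$ and has $v=2$.

(3) For $n\ge2$, let $X$ be the quotient of $\Sph^{n-1}\times\R$ by the group generated by $(x,t)\mapsto(-x,t+\sqrt3\pi)$. Every non-trivial element moves each point by at least $2\pi$. Thus $X$ has sectional curvature $\le1$ and injectivity radius $\ge\pi$, and so it is $\CAT(1)$. It is not a sphere, and by \eqref{tau} below,
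\[
v(X)=\sqrt3\pi\,\Haus^{n-1}(\Sph^{n-1})/\Haus^n(\Sph^n)\le\sqrt{3\pi n/2}.
\]
\end{exmp}

Borrowing a phrase of Eells and Kuiper \cite{ek}, we say that $X$ is \emph{like a projective plane} if it is simply connected and $H^*(X;\Z)\cong\Z[a]/(a^3)$ with $\deg a\in\{2,4,8\}$. Our first result covers the range $v\le2$.

\begin{thm}\label{thm:two}
Let $X$ be a compact $\CAT(1)$ homology $n$-manifold with $v(X)\le2$. Then $X$ is a topological manifold, and one of the following holds:
\begin{enumerate}
\item $X$ is homeomorphic to $\Sph^n$;
\item $X$ has two components, each isometric to $\Sph^n$;
\item $X$ is isometric to the real projective plane of curvature $1/4$;
\item $n\in\{4,8,16\}$, $X$ is like a projective plane, and $v(X)\ge25/16$.
\end{enumerate}
In particular, $X$ is homeomorphic to $\Sph^n$ if $v(X)<2$ and $n\ne4,8,16$, or if $v(X)<25/16$.
\end{thm}

The second result shows that, for connected spaces, any fixed bound on $v$ gives a sphere theorem in all large dimensions.

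\begin{thm}\label{thm:sqrt}
There is a universal constant $c>0$ such that every connected, compact $\CAT(1)$ homology $n$-manifold $X$ with
\[
\Haus^n(X)\le c\sqrt n\,\Haus^n(\Sph^n)
\]
is homeomorphic to $\Sph^n$. One can take $c=10^{-5}$.
\end{thm}

We have not tried to optimize $c$. Together with Example \ref{ex}, the two theorems give:

\begin{cor}
Let $n\ge2$. Then $R_n=2$ if $n\ne4,8,16$, and $25/16\le R_n\le2$ otherwise. Moreover, $R_2^{\rm c}=2$, and
\[
\max\{R_n,\,10^{-5}\sqrt n\}\le R_n^{\rm c}\le\sqrt{3\pi n/2}.
\]
\end{cor}

\begin{rem}
Both theorems appear to be new for closed Riemannian manifolds of sectional curvature $\le1$ and injectivity radius $\ge\pi$. The Riemannian sphere theorem of Coghlan and Itokawa \cite{ci} has the constant $3/2$. Later refinements, such as that of Wen \cite{wen}, go slightly beyond $3/2$ under a lower curvature bound.
\end{rem}

To pass from homotopy type to homeomorphism type we use the next criterion, which improves the constant $3/2+\delta$ of \cite[Theorem 1.3]{nagano} in every dimension. Here $D_\kappa$ is the diameter of the $n$-dimensional model space of curvature $\kappa$, and $\omega_\kappa^n(r)$ is the volume of an $r$-ball in it.

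\begin{thm}\label{thm:rec}
Let $W$ be an open subset of a $\CAT(\kappa)$ homology $n$-manifold. Suppose that each $x\in W$ admits $r\in(0,D_\kappa)$ with
\[
\Haus^n(B_r(x))/\omega^n_\kappa(r)\le\max\{2,\,10^{-5}\sqrt n\}.
\]
Then $W$ is a topological $n$-manifold.
\end{thm}

\subsection{Outline}

Section 2 collects notation and known results.

In Section 3 we treat the range $v\le2$. Packing by $\pi/2$-balls and covering by $\pi$-balls is the method of \cite{croke}, \cite{ci} and \cite{ln2}. We take it one step further. A product of six cohomology classes on $X^3$ produces four points at mutual distance $\ge\pi$, unless $X$ resembles a sphere or a projective plane.

In Section 4 we pull back the measure of $\Sph^n$ along the geodesics issuing from a regular point $x$, and obtain a probability measure $\mu_x$ on $X$. If a $1$-Lipschitz function has medians differing by $\ell$ for two such measures, then $v(X)$ is at least of order $\ell\sqrt n$. We also prove a form of Liouville's theorem for the measures $\mu_x$, and derive a concentration inequality.

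In Section 5 we show that, if $X$ has homology in an intermediate degree, then exponentially many well separated points lie at distance $\ge\pi$ from any given point $p$. By concentration, the medians of $d(p,\cdot)$ then vary by a definite amount. The proofs of the three theorems are completed there.

\subsection{Problem}

Two parts of Nagano's problem remain open.

\begin{prob}
(1) Can case (4) of Theorem \ref{thm:two} occur? (2) What is the value of $R_n^{\rm c}$ for $n\ge3$? Is Example \ref{ex}(3) asymptotically optimal?
\end{prob}

We know no example for (1). The standard complex, quaternionic and Cayley planes of diameter $\pi$ have $v=3$, $7$ and $39$.

\section{Preliminaries}

Our general references are \cite{bh} and \cite{ln1}. Open and closed balls are denoted by $U_r(p)$ and $B_r(p)$, the space of directions by $\Sigma_pX$, and the tangent cone by $T_pX$. On an $n$-dimensional space we use the measure
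\[
m:=\Haus^n/\Haus^n(\Sph^n),\qquad\text{so that } v(X)=m(X).
\]

\subsection{The unit sphere}

Let $n\ge2$. We write $w=(w_0,\dots,w_n)$ for points of $\Sph^n$, and $\Prob$ for the uniform probability measure. Put $V(r):=\Prob(w_0\ge\cos r)$ and $\tau_n:=\Haus^{n-1}(\Sph^{n-1})/\Haus^n(\Sph^n)$. The sequence $\tau_n$ increases, $\tau_2=1/2$, and $\tau_n\tau_{n+1}=n/2\pi$. Hence
\begin{equation}\label{tau}
\sqrt{(n-1)/2\pi}\le\tau_n\le\sqrt{n/2\pi}.
\end{equation}
Comparison of even moments with those of a Gaussian gives, for $\eta$ uniformly distributed on the unit sphere of $\R^j$,
\begin{equation}\label{mgf}
\int\cosh(t\eta_1)\,d\eta\le e^{t^2/2j}.
\end{equation}
For $0<h<1$ we have
\begin{equation}\label{cap}
\frac{(1-h^2)^{n/2}}{2n}\le\Prob(w_0\ge h)\le e^{-nh^2/2}.
\end{equation}
The upper bound follows from \eqref{mgf}. For the lower bound, insert a factor $s$ in the integral $\Prob(w_0\ge h)=\tau_n\int_h^1(1-s^2)^{(n-2)/2}ds$.

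\subsection{CAT(1) spaces}

In a $\CAT(1)$ space $X$, geodesics of length $<\pi$ are unique and depend continuously on their endpoints. Local geodesics of length $\le\pi$ are geodesics. The balls $U_\pi(p)$ and $B_r(p)$, $r<\pi$, are contractible. We put
\[
\ip xy:=\cos\min\{d(x,y),\pi\},\qquad C(p):=X-U_\pi(p).
\]
By the triangle inequality,
\begin{equation}\label{far}
\ip zx+\ip zy\le0\quad\text{if }d(x,y)\ge\pi.
\end{equation}
If $\theta=d(x,y)<\pi$, and $x_t$ is the point of $xy$ at distance $t$ from $x$, then
\begin{equation}\label{conc}
\sin\theta\,\ip z{x_t}\ge\sin(\theta-t)\,\ip zx+\sin t\,\ip zy
\end{equation}
for all $z\in X$. Indeed, the homogeneous extension of $\ip z\cdot$ to the $\CAT(0)$ cone over $X$ is the negative of a Busemann function, so it is concave.

\begin{lem}\label{lem:cover}
Let $X$ be a connected, compact $\CAT(1)$ space. Its universal cover $\tilde X$, with the lifted length metric, is proper and $\CAT(1)$. The projection is injective on open $\pi$-balls, and each non-trivial deck transformation moves every point by at least $2\pi$.
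\end{lem}

\begin{proof}
The space $\tilde X$ is proper and geodesic by the Hopf--Rinow theorem. A geodesic of length $<\pi$ projects to a local geodesic, hence to a geodesic. So the projection is isometric on triangles of perimeter $<2\pi$, and $\tilde X$ is $\CAT(1)$. Uniqueness of geodesics in $X$ gives the injectivity. Two points at distance $<2\pi$ lie in the open $\pi$-ball around their midpoint, which gives the last claim.
\end{proof}

\subsection{Homology manifolds}

A \emph{homology $n$-manifold} is a locally compact, separable metric space whose integral local homology groups at every point are those of $\R^n$. A $\CAT(\kappa)$ homology $n$-manifold $X$ is a geodesically complete ANR of pure dimension $n$, and it is a topological manifold if $n\le2$ (see \cite[Subsection 5.1]{nagano}). From \cite[Lemma 3.1, Corollary 3.4 and Theorem 1.1]{ln2} we quote:

\begin{thm}[\cite{ln2}]\label{thm:ln}
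Each $\Sigma_xX$ is a compact $\CAT(1)$ homology $(n-1)$-manifold with the homology of $\Sph^{n-1}$. An open set $W\subset X$ is a topological manifold if $\Sigma_xX$ is homotopy equivalent to $\Sph^{n-1}$ for all $x\in W$.
\end{thm}

The duality theorems for manifolds hold for $X$, also with local coefficients (\cite[Chapter V]{bredon}). In particular, if an open set $U$ is orientable over a field $\F$ and $A$ is closed in $U$, then
\begin{equation}\label{dual}
H_k(U,U-A;\F)\cong\check H_c^{n-k}(A;\F).
\end{equation}

\begin{lem}\label{lem:carry}
Let $X$ be a compact $\CAT(1)$ homology $n$-manifold, orientable over $\F$. If $W$ is an open neighborhood of $C(p)$ and $k<n$, then $H_k(W;\F)\to H_k(X;\F)$ is onto.
\end{lem}

\begin{proof}
For some $r<\pi$ we have $X-B_r(p)\subset W$. By \eqref{dual}, the group $H_k(X,X-B_r(p);\F)$ vanishes.
\end{proof}

\subsection{Volume comparisons}

The following results of \cite{nagano1} are stated in \cite[Subsections 1.1, 3.1 and Lemma 3.6]{nagano}.

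\begin{prop}[\cite{nagano1}, \cite{nagano}]\label{prop:vol}
Let $X$ be a $\CAT(\kappa)$ homology $n$-manifold, $n\ge2$, and $p\in X$.
\begin{enumerate}
\item The ratio $\Haus^n(B_r(p))/\omega_\kappa^n(r)$ is non-decreasing on $(0,D_\kappa)$, and is at least $v(\Sigma_pX)\ge1$. If it equals $1$, then $B_r(p)$ is isometric to the model ball.
\item If $\kappa=1$, there is a surjective $1$-Lipschitz map $\varphi\colon\Sigma_pX\to\Sph^{n-1}$. It defines a surjective $1$-Lipschitz map $\Phi_p\colon X\to\Sph^n$ by
\[
\Phi_p(y):=\bigl(\cos d(p,y),\ \sin d(p,y)\,\varphi(y'_p)\bigr)
\]
on $U_\pi(p)$, where $y'_p$ is the direction of $py$, and $\Phi_p:=(-1,0)$ on $C(p)$.
\end{enumerate}
\end{prop}

(The map in (2) is given there on balls of radius $<\pi$; the extension is $1$-Lipschitz by the triangle inequality.) For compact $X$ and $\kappa=1$ we obtain
\begin{equation}\label{balls}
V(r)\le m(B_r(p))\le v(X)V(r)\qquad(0<r<\pi).
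\end{equation}

\section{CAT(1) homology manifolds of volume ratio at most two}

In this section $X$ is a connected, compact $\CAT(1)$ homology $n$-manifold, and $n\ge2$.

\subsection{Tetrapods}

A \emph{tetrapod} is a set of four points at mutual distance $\ge\pi$. Part (1) of the next lemma uses zero-divisors in the manner of Farber \cite{farber}. Part (2) repeats for homology manifolds an argument of Dranishnikov, Katz and Rudyak \cite{dkr}.

\begin{lem}\label{lem:tetra}
Every $p\in X$ belongs to a tetrapod in each of the following cases:
\begin{enumerate}
\item $X$ is orientable over a field $\F$, and some non-zero $a\in H^k(X;\F)$ with $0<k<n$ satisfies $a^2=0$;
\item $n\ge3$, and $\pi_1(X)$ is not free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $b\in H^{n-k}(X;\F)$ with $ab\ne0$. Let $a_i,b_i\in H^*(X^3;\F)$ be the pull-backs from the $i$th factor. Consider the open subsets
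\[
O_i:=\{d(p,x_i)<\pi\},\qquad O_{ij}:=\{d(x_i,x_j)<\pi\}
\]
of $X^3$. On $O_i$ the $i$th projection is null-homotopic, and on $O_{ij}$ the $i$th and $j$th projections are homotopic. Therefore the classes
\[
a_1,\quad a_2-a_1,\quad a_3-a_2,\quad b_2,\quad b_3,\quad b_1-b_3
\]
vanish on $O_1$, $O_{12}$, $O_{23}$, $O_2$, $O_3$, $O_{13}$, respectively. If these sets covered $X^3$, the product of the six classes would be zero.

Since $a^2=0$, the first three classes multiply to $a_1a_2a_3$. Since $ab^2$ has degree $>n$, the full product is $\pm(ab)\times(ab)\times(ab)\ne0$. So some $(x_1,x_2,x_3)$ lies in none of the six sets, and $\{p,x_1,x_2,x_3\}$ is a tetrapod.

(2) By the Stallings--Swan theorem, $\Gamma=\pi_1(X)$ has cohomological dimension $\ge2$. Let $I\subset\Z\Gamma$ be the augmentation ideal. The Berstein--\v Svarc class $\beta\in H^1(\Gamma;I)$ then has $\beta^2\ne0$ in $H^2(\Gamma;I\otimes I)$ (\cite{dr}). The classifying map of $X$ is injective on $H^2$, so $\beta^2\ne0$ on $X$ as well.

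Its Poincar\'e dual is a non-zero element of $H_{n-2}(X;A)$ for some $\Gamma$-module $A$. This group embeds into $A\otimes_\Gamma B$, where $B:=C_{n-2}(\tilde X)/\partial C_{n-1}(\tilde X)$. The embedding is the pairing with the tautological class $\gamma\in H^{n-2}(X;B)$. Hence $\beta\cup\beta\cup\gamma\ne0$. All three factors have positive degree, so $X$ cannot be covered by three contractible open sets. Starting from $p$, we can thus choose three more points, each outside the open $\pi$-balls around the previous ones.
\end{proof}

\subsection{The homotopy type}

\begin{prop}\label{prop:two}
If $v(X)\le2$, then $X$ is homotopy equivalent to $\Sph^n$, or is like a projective plane, or is isometric to the real projective plane of curvature $1/4$.
\end{prop}

\begin{proof}
Suppose first that every $p\in X$ lies in a tetrapod. The open $\pi/2$-balls around its points are disjoint, and each has measure $\ge1/2$. So $m(U_{\pi/2}(p))=1/2$ for all $p$. By Proposition \ref{prop:vol}(1), $X$ is locally isometric to $\Sph^n$. Then $\tilde X=\Sph^n$, and the deck group is trivial by Lemma \ref{lem:cover}. We may therefore assume that both conditions of Lemma \ref{lem:tetra} fail.

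Let $n\ge3$. Then $\pi_1(X)$ is free. Classes of degree $n-1$ have square zero, so $H^{n-1}(X;\Z_2)=0$. By duality $H_1(X;\Z_2)=0$, and hence $X$ is simply connected.

Let $\F$ be an algebraically closed field. In the same way $H^k(X;\F)=0$ for $n/2<k<n$, and by duality for $0<k<n/2$. If $n$ is even, the quadratic form $a\mapsto a^2$ on $H^{n/2}(X;\F)$ has no non-trivial zero, so this space has dimension $\le1$. Torsion in $H_*(X;\Z)$ would produce, over a suitable $\F$, cohomology in two consecutive degrees strictly between $0$ and $n$. So there is no torsion. Thus $X$ is homotopy equivalent either to $\Sph^n$ or to a complex $\Sph^{n/2}\cup e^n$. In the latter case the Hopf invariant is $\pm1$ by duality, and $n/2\in\{2,4,8\}$ by the theorem of Adams \cite{adams}.

Let $n=2$. Squaring is an injective linear map $H^1(X;\Z_2)\to\Z_2$, so the surface $X$ is a sphere or a projective plane. In the second case we apply the argument of Pu \cite{pu}. The surface has bounded integral curvature and no cusps, and its area is $\Haus^2$ (\cite[Section 1]{chrt}). By the Reshetnyak--Huber theorem (see \cite[Section 7]{troyanov}) and uniformization, $\tilde X$ is $\Sph^2$ with a length element $\rho\,ds$, where $\log\rho$ is locally a difference of subharmonic functions. The deck involution is anticonformal without fixed points, so we may take it to be the antipodal map.

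By Lemma \ref{lem:cover}, the integral of $\rho$ over each half great circle is $\ge2\pi$. Averaging gives $\int\rho\,d\Prob\ge2$, and so $v(X)=\frac12\int\rho^2d\Prob\ge2$. Equality forces $\rho=2$. The length metric of $X$ then has curvature $1/4$ and diameter $\pi$, and hence agrees with the given metric.
\end{proof}

\subsection{The exceptional dimensions}

The next lemma is a version for cycles of the Borsuk--Ulam theorem of Akopyan, Karasev and Volovikov \cite[Sections 2 and 3]{akv}. We follow their proof, which is based on an idea of Gromov.

\begin{lem}\label{lem:bu}
Suppose that $H_k(X;\Z_2)\ne0$, where $0<k<n$. For every $p\in X$ and every continuous $f\colon X\to\R^k$ there are $q,q'\in C(p)$ with $d(q,q')\ge\pi$ and $f(q)=f(q')$.
\end{lem}

\begin{proof}
Suppose not. By compactness, there are $\varepsilon>0$ and a neighborhood $W$ of $C(p)$ such that $d(x,y)<\pi$ whenever $x,y\in W$ and $|f(x)-f(y)|\le2\varepsilon$. By Lemma \ref{lem:carry} there is a map $\phi\colon Z\to W$ from a finite simplicial $k$-cycle mod $2$ with $\phi_*[Z]\ne0$ in $H_k(X;\Z_2)$. After subdivision, $f\circ\phi$ is $\varepsilon$-close to a simplicial map $g$ into a triangulation of $\R^k$ that is injective on every simplex. As $\R^k$ carries no non-zero finite $k$-cycle, each $k$-simplex of $\R^k$ has an even number of lifts to $Z$.

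Let $Y\supset Z$ be the space of formal convex combinations $(1-t)x+ty$ with $x,y\in Z$ and $g(x)=g(y)$. It is a cell complex. Its cells are the simplices of $Z$, and one prism for each unordered pair of distinct simplices with the same image. The map $\phi$ extends to $Y\to X$ along geodesics.

We compute mod $2$ the boundary of the sum of all $(k+1)$-cells of $Y$. Each $k$-simplex of $Z$ occurs an odd number of times. Next, let $\alpha\ne\beta$ be lifts of a $(k-1)$-simplex whose adjacent $k$-simplices in $\R^k$ are $\Delta^\pm$. Let $n_\alpha^\pm$ count the lifts of $\Delta^\pm$ containing $\alpha$. Since $Z$ is a cycle, $n_\alpha^+\equiv n_\alpha^-$, and likewise for $\beta$. The prism over $\{\alpha,\beta\}$ thus occurs $n_\alpha^+n_\beta^++n_\alpha^-n_\beta^-\equiv0$ times. So $Z$ bounds in $Y$, a contradiction.
\end{proof}

\begin{prop}\label{prop:exc}
If $X$ is like a projective plane, then $v(X)\ge25/16$.
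\end{prop}

\begin{proof}
Fix $p$. Lemma \ref{lem:bu} applies with $k=n/2\ge2$, and gives $q_1,q_2\in C(p)$ at distance $\ge\pi$. Applied to $(d(q_1,\cdot),d(q_2,\cdot),0,\dots,0)$, it gives $q_3,q_4\in C(p)$ at distance $\ge\pi$ with $d(q_i,q_3)=d(q_i,q_4)$ for $i=1,2$. These four distances are $\ge\pi/2$ by the triangle inequality. For $0<h<1$, put
\[
W_0:=\{\ip p\cdot\ge-h\},\qquad
W_i:=\Bigl\{\ip{q_i}\cdot>\max\bigl\{h,\max_{j\ne i}\ip{q_j}\cdot\bigr\}\Bigr\}.
\]
The five sets $W_0,\dots,W_4$ are disjoint by \eqref{far}. With $a:=\Prob(|w_0|\le h)$ we have $m(W_0)\ge(1+a)/2$.

Fix $i\ge1$, and let $\Phi=\Phi_{q_i}$. If $w=\Phi(y)$, then $\ip{q_i}y=w_0$ and $\ip{q_j}y\le w\cdot\Phi(q_j)$. One of the three points $\Phi(q_j)$, $j\ne i$, is the south pole. Each of the other two has the form $(\cos\theta,\sin\theta\,e)$ with $\pi/2\le\theta\le\pi$ and $e\in\Sph^{n-1}$. Hence $y\in W_i$ as soon as $w_0>h$ and $w_0>w\cdot(0,e)$ for both vectors $e$. Since $\Phi$ is onto and $1$-Lipschitz,
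\begin{align*}
m(W_i)&\ge\Prob(w_0>h)-2\,\Prob(h<w_0\le w_1)\\
&=\Prob(w_0>\max\{h,|w_1|\})
=\tfrac14\bigl(1-\Prob(|w_0|\le h,\ |w_1|\le h)\bigr).
\end{align*}
The conditional probability of $|w_1|\le h$ given $w_0$ is non-decreasing in $|w_0|$, so the last probability is at most $a^2$. Thus $v(X)\ge3/2+a/2-a^2$. Now choose $h$ with $a=1/4$.
\end{proof}

\section{Spherical measures on CAT(1) homology manifolds}

In this section $X$ is a connected, proper $\CAT(1)$ homology $n$-manifold, and $n\ge2$.

\subsection{Regular points}\label{sub:reg}

Let $\Reg$ be the set of \emph{regular} points, those $x$ with $T_xX$ isometric to $\R^n$. Let $\log_x\colon U_\pi(x)\to T_xX$ be the map $y\mapsto d(x,y)\,y'_x$. On $B_r(x)$, $r<\pi$, it is Lipschitz with a constant depending only on $r$. We use three facts from \cite[Theorems 1.2, 1.3, 1.6, Subsection 1.3 and Section 5]{ln1}.
\begin{itemize}
\item[(a)] The points whose tangent cone does not split off $\R^{n-1}$ form a set of Hausdorff dimension $\le n-2$.
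\item[(b)] Every regular point has a neighborhood with a bi-Lipschitz chart onto an open subset of $\R^n$ whose coordinates are distance functions.
\item[(c)] On $B_\varepsilon(x)$ the map $\log_x$ changes distances by $o(\varepsilon)$ as $\varepsilon\to0$.
\end{itemize}

\begin{lem}\label{lem:reg}
The set $X-\Reg$ has Hausdorff dimension $\le n-2$, and $\Reg$ is dense and connected.
\end{lem}

\begin{proof}
If $T_xX$ splits off $\R^{n-1}$, then $\Sigma_xX$ is the join of $\Sph^{n-2}$ with a finite set. This set has two points by Theorem \ref{thm:ln}. So (a) gives the first claim, and density follows.

Suppose that $\Reg$ is the disjoint union of two non-empty relatively open sets. The intersection $A$ of their closures separates $X$ and misses $\Reg$. Then $\dim A\le n-2$, and \eqref{dual} gives $H_1(X,X-A;\Z_2)=0$. Hence $X-A$ is connected, a contradiction.
\end{proof}

We call $f$ differentiable at $x\in\Reg$ if $f(y)=f(x)+df_x(\log_xy)+o(d(x,y))$ with $df_x$ linear. By (c) and the first variation formula, $d(\cdot,y)^2/2$ is differentiable at each regular $x\in U_\pi(y)$, with gradient $-\log_xy$. So a chart $\psi$ as in (b) is differentiable at regular points, and $d\psi_x$ obeys the same bi-Lipschitz bounds as $\psi$.

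It follows that Lipschitz functions on $X$ are differentiable almost everywhere, and that $\Haus^n$ has density $|\det d\psi_x|^{-1}$ in the chart. The area and coarea formulas hold in their Riemannian form (\cite{kirchheim}, \cite{ak}).

\subsection{The measures $\mu_x$}

For $x\in\Reg$ we define $\Phi_x$ by means of an isometry $\varphi\colon\Sigma_xX\to\Sph^{n-1}$. Geodesics may branch, so $\Phi_x$ need not be injective on $U_\pi(x)$. The next lemma adapts arguments of Thurston \cite{thurston} and Kramer \cite{kramer}.

\begin{lem}\label{lem:fiber}
For $x\in\Reg$, all fibers of $\log_x$ are connected.
\end{lem}

\begin{proof}
Fix $\xi\in\Sigma_xX$, and put $U:=U_\pi(x)$ and $S:=\log_x^{-1}([0,\pi)\xi)$. The set $S$ is connected and closed in $U$.

We claim that each compact $L\subset U-S$ contracts in $U-S$. The directions of the points of $L$ make an angle at least $\delta>0$ with $\xi$. Slide $L$ along the geodesics to $x$ into $\partial B_\varepsilon(x)$, and choose $q$ with $\log_xq=-\varepsilon\xi$. For $y$ in the resulting set, the segment from $\log_xy$ to $\log_xq$ stays at distance $\ge\delta'\varepsilon$ from the ray $[0,\infty)\xi$, where $\delta'>0$ depends only on $\delta$. By (c), the image of the geodesic $yq$ is $o(\varepsilon)$-close to this segment. For small $\varepsilon$ the geodesic contraction to $q$ therefore avoids $S$. This proves the claim.

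So $H_*(U,U-S;\Z_2)=0$, and $\check H^1_c(S;\Z_2)=0$ by \eqref{dual}. Since $S$ is connected, this means that every locally constant $\Z_2$-valued function defined outside a compact subset of $S$ is constant outside a larger compact subset.

Suppose that $\log_x^{-1}(s\xi)$, $0<s<\pi$, splits into two disjoint non-empty compact parts. Assign $0$ or $1$ to $y\in S-B_s(x)$ according to the part that $xy$ meets. This function is locally constant. Since geodesics extend, it takes both values at distances from $x$ arbitrarily close to $\pi$. This is a contradiction.
\end{proof}

For $x\in\Reg$, let $K(x,y)\in[0,1]$ be the Jacobian of $\Phi_x$ at $y\in U_\pi(x)$, and let $K(x,y):=0$ for $y\in C(x)$. Define
\[
\mu_x:=K(x,\cdot)\,m\le m.
\]
By the area formula almost every fiber of $\Phi_x$ is finite. By Lemma \ref{lem:fiber} it is then a single point. Consequently $\mu_x(A)=\Prob(\Phi_x(A))$ for all Borel sets $A$, and $\mu_x$ is the only Borel measure that $\Phi_x$ pushes forward to $\Prob$. In particular, $\mu_x(B_{\pi/2}(x))=1/2$.

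By Fubini's theorem, almost every $\xi\in\Sigma_xX$ is the direction of exactly one geodesic $\gamma_\xi\colon[0,\pi)\to X$. For Borel functions $g\ge0$ we have
\begin{equation}\label{polar}
\int g\,d\mu_x=\int_{\Sigma_xX}\int_0^\pi g(\gamma_\xi(t))\,V'(t)\,dt\,d\xi,
\end{equation}
where $d\xi$ is the uniform probability measure.

\begin{lem}\label{lem:cont}
The map $x\mapsto\mu_x$ is weakly continuous on $\Reg$.
\end{lem}

\begin{proof}
Let $x_i\to x$ in $\Reg$. Passing to a subsequence, we may assume that $\mu_{x_i}$ converges weakly to some $\mu$, and that $\Phi_{x_i}$ converges locally uniformly to some $\Phi$. Then $\Phi$ is onto and $\Phi_*\mu=\Prob$. On $U_\pi(x)-\{x\}$ we can write $\Phi(y)=(\cos d(x,y),\sin d(x,y)\,\theta(y))$.

Upper semicontinuity of angles gives $d(\theta(y),\theta(z))\le\angle_x(y,z)$. Thus $\theta$ factors through a surjective $1$-Lipschitz map $\Sigma_xX\to\Sph^{n-1}$. Such a map between isometric compact spaces is an isometry. So $\Phi$ agrees with $\Phi_x$ up to an isometry of $\Sph^n$, and $\mu=\mu_x$ by uniqueness.
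\end{proof}

\subsection{Level sets between two medians}

The factor $\sqrt n$ comes from the following estimate.

\begin{prop}\label{prop:gap}
Let $f\colon X\to\R$ be $1$-Lipschitz, and $a<b$. Suppose that $\mu_{x_0}(f\le a)\ge1/2$ and $\mu_{x_1}(f\ge b)\ge1/2$ for some $x_0,x_1\in\Reg$. Then
\[
m(a<f<b)\ge(b-a)\,\tau_n.
\]
\end{prop}

\begin{proof}
All but countably many $t\in(a,b)$ satisfy $m(f=t)=0$. For such $t$ the function $x\mapsto\mu_x(f\le t)$ is continuous on $\Reg$, by Lemma \ref{lem:cont} and $\mu_x\le m$. By Lemma \ref{lem:reg} it takes the value $1/2$ at some $x$.

Let $E$ and $E'$ be the images under $\Phi_x$ of $B_\pi(x)\cap\{f\le t\}$ and $B_\pi(x)\cap\{f\ge t\}$. These compact sets cover $\Sph^n$, and $\Prob(E)=1/2$. Apart from the south pole, every point of $\partial E\subset E\cap E'$ has a connected fiber, which must meet $\{f=t\}$. The isoperimetric inequality in $\Sph^n$ now gives
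\[
\Haus^{n-1}(f=t)\ge\Haus^{n-1}(\partial E)\ge\Haus^{n-1}(\Sph^{n-1}).
\]
Integrate in $t$ and apply the coarea formula.
\end{proof}

\begin{cor}\label{cor:pi1}
If $X$ is compact and not simply connected, then $v(X)\ge(1+\pi\tau_n)/2$.
\end{cor}

\begin{proof}
Let $x_0\ne x_1\in\tilde X$ be lifts of a regular point. By Lemma \ref{lem:cover} we have $d(x_0,x_1)\ge2\pi$. So Proposition \ref{prop:gap} applies in $\tilde X$ with $f=d(x_0,\cdot)$, $a=\pi/2$ and $b=\pi$. It gives $m(U_\pi(x_0))\ge1/2+\pi\tau_n/2$, and this ball projects injectively to $X$.
\end{proof}

\subsection{Symmetry and concentration}

The next statement plays the role of Liouville's theorem for the geodesic flow. For that theorem on other classes of singular spaces, see \cite{bb} and \cite{klp}.

\begin{prop}\label{prop:sym}
We have $K(x,y)=K(y,x)$ for almost all $(x,y)$. Thus the measure $d\Lambda:=d\mu_x(y)\,dm(x)$ on $X\times X$ is symmetric.
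\end{prop}

\begin{proof}
For $r=d(x,y)<\pi$ we have $K(x,y)=(\sin r/r)^{n-1}J(x,y)$, where $J(x,y)$ is the Jacobian of $\log_x$ at $y$. It suffices to show that $J$ is symmetric.

Take small charts $s=\psi(x)$ and $t=\chi(y)$ as in (b), around two regular points at distance $<\pi$. The function $e(s,t):=d(x,y)^2/2$ is Lipschitz. For regular $x$ and all $y$,
\[
\partial_se=-(d\psi_x^{-1})^{*}\log_xy .
\]
The right side is Lipschitz in $t$, uniformly in $s$. Hence the matrix of distributional derivatives $\partial_t\partial_se$ is a bounded function, obtained almost everywhere by pointwise differentiation. It follows that
\[
|\det\partial_t\partial_se|=\frac{J(x,y)}{|\det d\psi_x|\,|\det d\chi_y|}
\]
almost everywhere. The same formula holds for $\partial_s\partial_te$ with $J(y,x)$ in the numerator. Since distributional derivatives commute, the two Jacobians agree.
\end{proof}

We can now use the argument by which Maurey and Pisier proved Gaussian concentration (\cite{pisier}), with geodesics in place of their rotations.

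\begin{prop}\label{prop:mp}
Let $X$ be compact, let $f\colon X\to\R$ be $1$-Lipschitz, and let $s>0$. If a Borel set $A$ satisfies
\[
m(A)>4\,v(X)\,e^{-ns^2/2\pi^2},
\]
then $\mu_x(|f-f(x)|<s)>1/2$ for some $x\in A\cap\Reg$.
\end{prop}

\begin{proof}
For $0<d(x,y)<\pi$, let $D(x,y)$ be the upper left derivative of $f$ at the endpoint $y$ of the geodesic $xy$. This is a Borel function. It satisfies $D(x,\gamma_\xi(t))=(f\circ\gamma_\xi)'(t)$ for almost all $t$. If $f$ is differentiable at $y\in\Reg$, then $D(x,y)=-df_y(x'_y)$.

Let $\lambda>0$. For every $y$ on $\gamma_\xi$, Jensen's inequality gives
\[
\cosh\bigl(\lambda(f(y)-f(x))\bigr)\le\frac1\pi\int_0^\pi\cosh\bigl(\lambda\pi(f\circ\gamma_\xi)'(t)\bigr)\,dt.
\]
We apply \eqref{polar} at $x$, then Proposition \ref{prop:sym} and \eqref{polar} at $y$, and finally \eqref{mgf}:
\begin{align*}
\int\cosh\bigl(\lambda(f(y)-f(x))\bigr)\,d\Lambda
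&\le\int\frac{\cosh(\lambda\pi D(x,y))}{\pi V'(d(x,y))}\,d\Lambda\\
&=\int_X\int_{\Sigma_yX}\cosh(\lambda\pi\,df_y(\eta))\,d\eta\,dm(y)\\
&\le v(X)\,e^{\lambda^2\pi^2/2n}.
\end{align*}
With $\lambda=ns/\pi^2$ we get $\Lambda(|f(y)-f(x)|\ge s)\le2v(X)e^{-ns^2/2\pi^2}$. If the conclusion failed, the left side would be at least $m(A)/2$.
\end{proof}

\section{A sphere theorem in high dimensions}

\subsection{Covering numbers of cycles}

We show that a non-bounding $k$-cycle cannot be covered by few balls of a fixed radius $<\pi/2$. The proof is a spherical variant of the barycenter method of Besson, Courtois and Gallot \cite{bcg}. Kapovich \cite{kapovich} used that method to bound the homological dimension of Kleinian groups.

\begin{prop}\label{prop:entropy}
Let $X$ be a compact $\CAT(1)$ space, $z_1,\dots,z_N\in X$, and $0<u<1$. Put $W:=\bigcup_i\{\ip{z_i}\cdot>u\}$. If $H_k(W;\F)\to H_k(X;\F)$ is non-zero and $ku^2>2e$, then
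\[
\log N\ge ku^2/2e.
\]
\end{prop}

\begin{proof}
Put $\lambda:=ku^2/e>2$, and suppose that $\log N<\lambda/2$. Then
\[
\vartheta:=\lambda N^{2/\lambda}/(ku^2)<1.
\]
Let $g_i:=\ip{z_i}\cdot$ and $g_i^+:=\max\{g_i,0\}$, and define
\[
F:=\sum_i(g_i^+)^\lambda,\qquad a_i:=(g_i^+)^{\lambda-1},\qquad\Omega:=\{F>u^\lambda\}\supset W.
\]
We construct a self-map of $\Omega$ that shrinks $k$-dimensional volume.

\emph{Step 1: the map.}
For $x\in\Omega$ let $G_x:=\sum_ia_i(x)g_i$. Let $b$ be a maximum point of $G_x$ on $X$, and $M:=G_x(b)$. Then $M\ge G_x(x)=F(x)>0$. We claim that
\begin{equation}\label{max}
G_x(y)\le M\ip by\quad\text{for all }y\in X.
\end{equation}
If $d(b,y)\ge\pi$, this follows from \eqref{far}. If $0<\theta=d(b,y)<\pi$, then \eqref{conc} gives $M\sin\theta\ge M\sin(\theta-t)+G_x(y)\sin t$, and we let $t\to0$.

By \eqref{max}, the point $Tx:=b$ is unique, and $d(x,Tx)<\pi/2$. H\"older's inequality gives
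\[
F(x)\le G_x(Tx)\le F(x)^{1-1/\lambda}F(Tx)^{1/\lambda},
\]
so $T(\Omega)\subset\Omega$. For $x,y\in\Omega$, we apply \eqref{max} to $G_x(Ty)$ and to $G_y(Tx)$ and add:
\begin{multline}\label{mono}
\bigl(F(x)+F(y)\bigr)\bigl(1-\ip{Tx}{Ty}\bigr)\\
\le\sum_i\bigl(a_i(x)-a_i(y)\bigr)\bigl(g_i(Tx)-g_i(Ty)\bigr).
\end{multline}
With $\delta:=\min\{d(Tx,Ty),\pi\}$, the left side is at least $4u^\lambda\delta^2/\pi^2$, and the right side is at most $N\lambda\,d(x,y)\,\delta$. As $X$ is bounded, $T$ is Lipschitz. It is homotopic in $X$ to the inclusion of $\Omega$, along geodesics.

\emph{Step 2: the Jacobian.}
Let $\phi$ be a Lipschitz $k$-simplex in $\Omega$. At almost every point, $\phi$ and $T\phi$ have metric differentials (\cite{kirchheim}), and all $g_i\phi$ and $g_iT\phi$ are differentiable. The squares $Q,Q'$ of the two metric differentials are quadratic forms. Indeed, the associated normed spaces embed isometrically into blow-ups of $X$, which are $\CAT(0)$. The volumes of $\phi$ and $T\phi$ are the integrals of $\sqrt{\det Q}$ and $\sqrt{\det Q'}$.

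Consider such a point where $Q'$ is non-degenerate. Then so is $Q$. Choose a $Q$-orthonormal, $Q'$-orthogonal basis $e_1,\dots,e_k$, and put $s_j:=\sqrt{Q'(e_j)}$. Let $\alpha_i:=d(a_i\phi)$ and $\beta_i:=d(g_iT\phi)$. The $Q$-norm of $\alpha_i$ is at most $\lambda(g_i^+)^{\lambda-2}$, and the $Q'$-norm of $\beta_i$ is at most $1$. Passing to the limit in \eqref{mono} along $e_j$, we get
\[
Fs_j^2\le\sum_i\alpha_i(e_j)\beta_i(e_j).
\]
Divide by $s_j$ and sum over $j$. Since the vectors $e_j/s_j$ are $Q'$-orthonormal, the Cauchy--Schwarz and H\"older inequalities give
\[
F\sum_js_j\le\lambda\sum_i(g_i^+)^{\lambda-2}\le\lambda N^{2/\lambda}F^{1-2/\lambda}\le k\vartheta F.
\]
Hence $\prod_js_j\le\vartheta^k$. So the volume of $T\phi$ is at most $\vartheta^k$ times that of $\phi$.

\emph{Step 3: iteration.}
By subdivision and geodesic straightening, there is a Lipschitz $k$-cycle $Z$ in $W$ that does not bound in $X$. The cycles $T^jZ$ are homologous to $Z$ in $X$, and the total volume of their simplices tends to $0$.

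A finite cover of $X$ by small convex balls yields a Lipschitz homotopy equivalence from $X$ to the nerve of the cover. In a finite polyhedron, a Lipschitz $k$-cycle of sufficiently small volume can be pushed into the $(k-1)$-skeleton by the Federer--Fleming radial projections (see \cite[Section 3.1]{gromov}). Thus $T^jZ$ bounds for large $j$, a contradiction.
\end{proof}

\subsection{A homotopy sphere theorem}

\begin{prop}\label{prop:sqrt}
Let $n\ge10^{10}$, and let $X$ be a connected, compact $\CAT(1)$ homology $n$-manifold with $v(X)\le\tau_n/500$. Then $X$ is homotopy equivalent to $\Sph^n$.
\end{prop}

\begin{proof}
Write $v=v(X)$, and note that $v\le\sqrt n$. By Corollary \ref{cor:pi1}, $X$ is simply connected. Suppose that it is not a homotopy sphere. By duality, $H_k(X;\F)\ne0$ for some field $\F$ and some $k$ with $n/2\le k<n$. Fix $p\in\Reg$, and put
\[
u:=1/100,\qquad h:=1/250.
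\]

Choose a maximal set $\{z_1,\dots,z_N\}\subset C(p)$ with $\ip{z_i}{z_j}\le u$ for $i\ne j$. The open sets $\{\ip{z_i}\cdot>u\}$ cover $C(p)$. Lemma \ref{lem:carry} and Proposition \ref{prop:entropy} give
\begin{equation}\label{N}
\log N\ge nu^2/4e\ge nh^2/2.
\end{equation}

Let $A_i:=\{\ip{z_i}\cdot\ge h\}$ and $A:=\bigcup_iA_i$. We estimate $m(A)$ by a second moment argument. From \eqref{balls} and \eqref{cap},
\[
(1-h^2)^{n/2}/2n\le m(A_i)\le v\,e^{-nh^2/2}.
\]
Let $i\ne j$ and $\theta:=d(z_i,z_j)$. If $\theta\ge\pi$, then $A_i\cap A_j$ is empty. Otherwise let $z$ be the midpoint of $z_iz_j$. By \eqref{conc}, on $A_i\cap A_j$ we have
\[
\ip z\cdot\ge h/\cos(\theta/2)\ge h\sqrt{2/(1+u)}.
\]
Therefore $m(A_i\cap A_j)\le v\,e^{-nh^2/(1+u)}$. Using \eqref{N} for the diagonal terms, we obtain
\[
\sum_{i,j}m(A_i\cap A_j)\le2N^2v\,e^{-nh^2/(1+u)}.
\]
By the Cauchy--Schwarz inequality,
\[
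m(A)\ge\frac{\bigl(\sum_im(A_i)\bigr)^2}{\sum_{i,j}m(A_i\cap A_j)}
\ge\frac{(1-h^2)^ne^{nh^2/(1+u)}}{8n^2v}
\ge\frac{e^{-nh^2(u+h^2)}}{8n^2v}.
\]
The last step uses $\log(1-h^2)\ge-h^2-h^4$ and $1/(1+u)\ge1-u$.

Our constants satisfy
\[
h^2\Bigl(\frac1{8\pi^2}-u-h^2\Bigr)>4\cdot10^{-8},
\]
and $\exp(4\cdot10^{-8}n)>32n^3\ge32n^2v^2$ for $n\ge10^{10}$. Hence $m(A)>4v\,e^{-nh^2/8\pi^2}$. This is the hypothesis of Proposition \ref{prop:mp} with $s=h/2$.

Let $f:=d(p,\cdot)$. On $A$ we have $f\ge\pi-\arccos h\ge\pi/2+h$. So some $x\in\Reg$ satisfies
\[
\mu_x(f\ge\pi/2+h/2)>1/2.
\]
On the other hand, $\mu_p(f\le\pi/2)=1/2$. Proposition \ref{prop:gap} and the inequalities $\mu_p,\mu_x\le m$ now give
\[
v\ge1+h\tau_n/2=1+\tau_n/500,
\]
contrary to the assumption.
\end{proof}

By \eqref{tau}, for $n\ge10^{10}$ we have
\begin{equation}\label{const}
10^{-5}\sqrt n\le\tau_{n-1}/500\le\tau_n/500.
\end{equation}

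\subsection{Proof of Theorem \ref{thm:rec}}

Let $\Sigma$ be the space of directions at a point of $W$. By Theorem \ref{thm:ln} it has the homology of $\Sph^{n-1}$, and it suffices to show that it is a homotopy sphere. If $n\le3$, then $\Sigma$ is a manifold of dimension $\le2$, and this is clear.

Let $n\ge4$. Then $\Sigma$ is connected, and $v(\Sigma)\le\max\{2,10^{-5}\sqrt n\}$ by Proposition \ref{prop:vol}(1). If $v(\Sigma)\le2$, we apply Proposition \ref{prop:two}; the homology of $\Sigma$ excludes its last two alternatives. Otherwise $n-1\ge10^{10}$, and we apply \eqref{const} and Proposition \ref{prop:sqrt}. \qed

\subsection{Proofs of Theorems \ref{thm:two} and \ref{thm:sqrt}}

For $n=1$ the space is a union of circles of length $\ge2\pi$, and both statements are clear. Let $n\ge2$. In both theorems, \eqref{balls} and Theorem \ref{thm:rec} show that $X$ is a topological manifold. By the theorems of Smale, Newman, Freedman and Perelman, it is homeomorphic to $\Sph^n$ whenever it is homotopy equivalent to $\Sph^n$.

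Suppose that $v(X)\le2$. Every component has measure $\ge1$, with equality only if it is isometric to $\Sph^n$. So a disconnected $X$ falls under case (2) of Theorem \ref{thm:two}. A connected $X$ falls under (1), (3) or (4), by Propositions \ref{prop:two} and \ref{prop:exc}.

Finally, suppose that $X$ is connected and $v(X)\le10^{-5}\sqrt n$. Since $v(X)\ge1$, we have $n\ge10^{10}$. By \eqref{const} and Proposition \ref{prop:sqrt}, $X$ is a homotopy sphere. This proves Theorem \ref{thm:sqrt}. \qed

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{akv} A. Akopyan, R. Karasev and A. Volovikov, \emph{Borsuk--Ulam type theorems for metric spaces}, arXiv:1209.1249.

\bibitem{ak} L. Ambrosio and B. Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000), 527--555.

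\bibitem{bb} W. Ballmann and M. Brin, \emph{Orbihedra of nonpositive curvature}, Publ. Math. IH\'ES 82 (1995), 169--209.

\bibitem{bcg} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{bredon} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{cs} N. Cavallucci and A. Sambusetti, \emph{CAT(0) spaces quasi-isometric to Euclidean spaces}, arXiv:2603.23768.

\bibitem{chrt} S. Chowdhury, H. Hu, M. Romney and A. Tsou, \emph{On CAT($\kappa$) surfaces}, arXiv:2309.13533.

\bibitem{ci} L. Coghlan and Y. Itokawa, \emph{A sphere theorem for reverse volume pinching on even-dimensional manifolds}, Proc. Amer. Math. Soc. 111 (1991), 815--819.

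\bibitem{croke} C. B. Croke, \emph{An isoembolic pinching theorem}, Invent. Math. 92 (1988), 385--387.

\bibitem{dkr} A. N. Dranishnikov, M. G. Katz and Yu. B. Rudyak, \emph{Small values of the Lusternik--Schnirelmann category for manifolds}, Geom. Topol. 12 (2008), 1711--1727.

\bibitem{dr} A. N. Dranishnikov and Yu. B. Rudyak, \emph{On the Berstein--\v Svarc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 407--413.

\bibitem{ek} J. Eells and N. H. Kuiper, \emph{Manifolds which are like projective planes}, Publ. Math. IH\'ES 14 (1962), 5--46.

\bibitem{farber} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem{gromov} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{kapovich} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009), 2017--2054.

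\bibitem{klp} V. Kapovitch, A. Lytchak and A. Petrunin, \emph{Metric-measure boundary and geodesic flow on Alexandrov spaces}, J. Eur. Math. Soc. 23 (2021), 29--62.

\bibitem{kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{kramer} L. Kramer, \emph{On the local structure and the homology of CAT($\kappa$) spaces and Euclidean buildings}, Adv. Geom. 11 (2011), 347--369.

\bibitem{ln1} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. 29 (2019), 295--342.

\bibitem{ln2} A. Lytchak and K. Nagano, \emph{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. 24 (2022), 137--165.

\bibitem{nagano1} K. Nagano, \emph{A volume convergence theorem for Alexandrov spaces with curvature bounded above}, Math. Z. 241 (2002), 127--163.

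\bibitem{nagano} K. Nagano, \emph{Volume pinching theorems for CAT(1) spaces}, Amer. J. Math. 144 (2022), 267--285; arXiv:1810.13056.

\bibitem{nagano-wall} K. Nagano, \emph{Wall singularity of spaces with an upper curvature bound}, arXiv:2601.22673.

\bibitem{pisier} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{pu} P. M. Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. 2 (1952), 55--71.

\bibitem{thurston} P. Thurston, \emph{CAT(0) 4-manifolds possessing a single tame point are Euclidean}, J. Geom. Anal. 6 (1996), 475--494.

\bibitem{troyanov} M. Troyanov, \emph{On Alexandrov's surfaces with bounded integral curvature}, arXiv:2201.03354.

\bibitem{wen} Y. Wen, \emph{A topological sphere theorem for arbitrary-dimensional manifolds}, Pacific J. Math. 244 (2010), no. 1.

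\end{thebibliography}

\end{document}
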